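\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Non-spherical vacuum cavities in an exact Friedmann universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We ask whether a vacuum cavity that leaves an expanding Friedmann dust universe exactly undisturbed must be a ball, as it is in the Einstein--Straus model. This is known to be so for static cavities and for stationary axisymmetric ones. We show that it is false in general. When the cosmological constant is positive, every bounded domain with analytic boundary is, after a dilation, a completely empty and non-singular cavity of an exactly homogeneous flat universe, from any prescribed time to the infinite future. An Einstein--Straus cavity smaller than the Hubble radius, with a black hole inside, admits an infinite-dimensional family of exact non-spherical deformations. When the cosmological constant vanishes, every analytic shape persists forever around a body that obeys the dominant energy condition.
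\end{abstract}

\maketitle

\noindent
{\bf Introduction.}
On large scales the universe is described by a homogeneous Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric, although much of space is nearly empty. The model of Einstein and Straus \cite{ES,Balbinot} reconciles the two pictures exactly. A comoving ball of dust is replaced by vacuum with a central mass, and the geometry outside does not change at all. Repeating the operation gives the Swiss cheese cosmologies \cite{Kantowski}.

Whether the cavity has to be round has been studied since Senovilla and Vera \cite{SV} excluded static cylindrical regions. Mars \cite{Mars} proved that a static vacuum cavity is necessarily that of Einstein and Straus. Nolan and Vera \cite{NV} extended this to stationary axisymmetric cavities with an orthogonally transitive symmetry group, and the linearized problem was analyzed in \cite{MMV08}. Interiors without symmetry are known, but their boundaries are spheres \cite{Bonnor}. Planar walls are also known \cite{DLS,MNT}, but they enclose no bounded region. The review \cite{MMV13} reads this evidence as indicating that reasonable non-spherical deformations require a perturbation of the FLRW exterior. All the rigidity theorems assume a stationary cavity. To our knowledge, the question has remained open without that assumption.

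Let us fix the setting. The spatially flat, expanding dust universe with cosmological constant $\Lambda\ge0$ is
\[
g_F=-dt^2+a^2dx^2=a^2\eta,\qquad \eta=-d\tau^2+dx^2,
\]
with the big bang at $t=0$ and density $3m/a^3$, $m>0$, in units $8\pi G=1$. The function $b(\tau)=1/a$ satisfies
\begin{equation}\label{Fr}
b'^2=mb^3+\frac{\Lambda}{3},\qquad b''=\frac32\,mb^2,
\end{equation}
and $H=-b'$ is the Hubble rate. When $\Lambda>0$, the time $t=\infty$ corresponds to a simple zero of $b$, through which $b$ continues analytically.

Throughout, $\Omega\subset\R^3$ is a bounded connected open set whose boundary is a real-analytic surface. Its {\it wall} is the comoving tube $\Sigma=\{x\in\partial\Omega\}$. We call $\Omega$ a {\it cavity} of a spacetime if the metric equals $g_F$ outside $\Sigma$, satisfies $\Ric=\Lambda g$ on the inner side of $\Sigma$, and induces the same first and second fundamental forms from both sides. The metric is then $C^{1,1}$ in Gaussian coordinates, and there is no surface layer.

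In this letter we prove three results. The first two concern the Einstein--dust equations with no other matter.

\smallskip
\noindent{\bf (A)} {\it Let $\Lambda>0$. For every $\Omega$, every $t_0>0$ and all sufficiently large $\lambda$, there is a spacetime in which $\lambda\Omega$ is a cavity for all $t\ge t_0$ and the whole interior is smooth vacuum. It has a Cauchy surface of topology $\R^3$ that coincides with $\{t=t_0\}$ outside the cavity, and its entire future boundary is a regular conformal infinity. The same holds with $\lambda=1$ if $t_0$ is sufficiently large.}

\smallskip
\noindent{\bf (B)} {\it Let $\Lambda\ge0$, and let $R>0$ satisfy $RaH<1$ at $t_0$. Let $t_1>t_0$, where $t_1=\infty$ is allowed if $\Lambda>0$. For a polynomial map $Y:\R^3\to\R^3$, let $\Omega_\delta$ be bounded by
\begin{equation}\label{shape}
x=Rz+\delta\,Y(z),\qquad z\in S^2 .
\end{equation}
For all sufficiently small $|\delta|$ there is a spacetime, vacuum inside the wall, in which $\Omega_\delta$ is a cavity for $t_0\le t<t_1$. Its initial surface consists of the exterior slice $\{t=t_0\}$ and a compact vacuum part ending on a future trapped sphere. The dust region lies in the domain of dependence of this surface.}

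\smallskip
\noindent{\bf (C)} {\it Let $\Lambda=0$. For every $\Omega$ there are $t_0$, a domain $B$ with $\overline B\subset\Omega$, and a $C^{1,1}$ metric on $[t_0,\infty)\times\R^3$ for which $\Omega$ is a cavity. The metric is vacuum in $\Omega\setminus\overline B$, and the matter in $B$ obeys the dominant and strong energy conditions.}

\smallskip
The initial surfaces in (A) and (B) are spacelike and piecewise smooth. Linear maps $Y$ in (B) give triaxial ellipsoids.

The mechanism has a Newtonian counterpart. A uniform body with analytic boundary has the same exterior field as a smaller body, found by continuing the exterior potential inwards \cite{Shapiro}. We likewise solve the vacuum equations inwards from the wall. Locally this is the theorem of Darmois \cite{Darmois}. The work consists in making the solution last for an infinite time, carrying it far enough inwards, and closing it up.

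\vskip 5pt
\noindent
{\bf The vacuum collar.}
Let $\bar g$ have Schouten tensor $P$ and Weyl tensor $W$. We use the following standard facts \cite{KNT,BEG}. The metric $\omega^{-2}\bar g$ is vacuum where $\omega\neq0$ if and only if, for some function $\sigma$,
\begin{equation}\label{conf}
\nabla_i\nabla_j\omega+\omega P_{ij}=\sigma\bar g_{ij},\qquad
\nabla_i\sigma=-P_{ij}\nabla^j\omega,
\end{equation}
and the constant $2\sigma\omega-|\nabla\omega|^2$ equals $\Lambda/3$. In that case $\omega(\nabla_iP_{jk}-\nabla_jP_{ik})$ equals $W_{ijkl}\nabla^l\omega$ up to sign, and the Bach equation holds:
\begin{equation}\label{Bach}
\Box\Ric-\tfrac13\nabla^2\mathrm{Scal}-\tfrac16(\Box\,\mathrm{Scal})\,\bar g=\mathcal Q,
\end{equation}
with $\mathcal Q$ quadratic in the curvature. Equation \eqref{Bach} does not contain $\omega$, so it is regular at conformal infinity. Anderson \cite{Anderson} used it for this reason.

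The system \eqref{conf} says that $(\omega,\nabla\omega,\sigma)$ is parallel for a linear connection. Hence, if $\bar g$ is analytic, {\it a local solution $\omega$ continues along every path}. Indeed, radial parallel transport in a convex chart gives an analytic section that is parallel near the centre, and therefore in the whole chart.

Let $s$ be the signed Euclidean distance to $\partial\Omega$, positive inside. Write $\eta=ds^2+\gamma_0(s)$, $h=\gamma_0(0)$ and $K=\frac12\partial_s\gamma_0(0)$. Let $I$ be a compact $\tau$-interval on which $b$ is analytic, beginning at a finite time $t>0$. It may extend past the zero of $b$. We claim:

{\it For some $c>0$ there are an analytic metric $\bar g=ds^2+\gamma$ and an analytic function $\omega$ on $I\times(-c,c)\times\partial\Omega$ such that $(\bar g,\omega)=(\eta,b)+O(s^2)$ and $\omega^{-2}\bar g$ is vacuum where $\omega\ne0$.}

We first work where $b>0$. The dust has no pressure and flows along $\Sigma$, so the fundamental forms induced by $g_F$ satisfy the vacuum constraints. By Darmois' theorem, analytic forms satisfying the constraints are induced by an analytic vacuum metric $g$, unique in Gaussian coordinates. The condition that $\bar g=\omega^2g$ have zero scalar curvature is a linear wave equation for $\omega$. We solve it with Cauchy data $(b,0)$ on $\Sigma$ by the Cauchy--Kovalevskaya (CK) theorem.

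In Gaussian coordinates for $\bar g$ we then have
\[
\gamma=\gamma_0-s^2E+O(s^3),\qquad \omega=b+\tfrac12\beta s^2+O(s^3),
\]
for some $E$ and $\beta$. Let capital indices be tangent to $\Sigma$. On $\Sigma$ the only curvature components are $R_{sAsB}=E_{AB}$. Thus $\mathrm{tr}\,E=0$, $P=E/2$ and $W_{sABC}=0$. The first equation in \eqref{conf} reads
\[
b''d\tau^2+\beta\,ds^2+\tfrac12bE=\sigma(ds^2+h).
\]
Together with \eqref{Fr}, this gives
\begin{equation}\label{E}
\sigma=\beta=-\tfrac12mb^2,\qquad E=-mb\,(3d\tau^2+h).
\end{equation}
Since $\nabla\omega$ is tangent to $\Sigma$ and $W_{sABC}=0$, we also have $\nabla_sP_{AB}=\nabla_AP_{sB}$ there, that is, $\partial_s\Ric_{AB}=(KE)_{AB}$. The tangential part of the Ricci tensor is
\begin{equation}\label{Gauss}
\Ric(\gamma)-\tfrac12\gamma_{ss}-\tfrac14\mathrm{tr}(\gamma^{-1}\gamma_s)\gamma_s+\tfrac12\gamma_s\gamma^{-1}\gamma_s .
\end{equation}
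Differentiating \eqref{Gauss} and subtracting the flat case gives $\partial_s^3(\gamma-\gamma_0)=2(\mathrm{tr}K)E-10KE$ on $\Sigma$. Therefore
\begin{equation}\label{data}
\begin{split}
\gamma=\gamma_0+mb\Big[&\big(s^2-\tfrac13s^3\,\mathrm{tr}K\big)(3d\tau^2+h)\\
&+\tfrac53s^3K\Big]+O(s^4).
\end{split}
\end{equation}
The essential point is that \eqref{data} contains no negative power of $b$.

By \eqref{Gauss}, the tangential part of \eqref{Bach} with $\mathrm{Scal}=0$ has the CK form
\begin{equation}\label{CK}
\partial_s^4\gamma=\mathcal B(\partial^\alpha\gamma),\qquad |\alpha|\le4,\quad\alpha_s\le3 .
\end{equation}
The data \eqref{data} are analytic over all of $I$, so \eqref{CK} has an analytic solution for $|s|<c$. By uniqueness it agrees with the previous metric near a piece of the wall lying over a short initial subinterval of $I$. The collar retracts onto this piece. Hence $\omega$ continues to a single-valued solution of \eqref{conf} on the whole collar. Its Cauchy data remain $(b,0)$ by analyticity, which proves the claim.

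\vskip 5pt
\noindent
{\bf Widening the collar.}
We treat two families of domains together. The first is \eqref{shape}, for which we put $\varkappa=1/R$. The second is $\Omega_\delta=\Omega/\delta$ with $\Lambda>0$, whose wall becomes planar as $\delta\to0^+$. For it we put $\varkappa=0$. Define
\[
q=-F(w)\,du^2+2\,du\,dw,\quad F=\varkappa^2w^2-mw^3-\frac\Lambda3,
\]
and let $\hat g$ be the product of $q$ with the induced metric of $\partial\Omega_\delta$. For $\delta=0$ and $\varkappa>0$, the metric $w^{-2}\hat g$ is Schwarzschild--de Sitter, with area radius $R/w$ and mass parameter $mR^3/2$. The classical matching \cite{ES,Balbinot} takes place along
\begin{equation}\label{wall}
w=b(\tau),\qquad \frac{du}{d\tau}=\frac1{\varkappa b-b'} .
\end{equation}
The case $\varkappa=0$ is its planar limit.

Let $J$ be a compact interval of values of $u$ on the curve \eqref{wall}. If $\varkappa>0$, we require that on $J$ we have $\varkappa b-b'>0$ and that $b$ lies strictly between the smallest and the largest root of $F$. If $\varkappa=0$, the curve $w=w_0(u)$ solves $w_0'=F(w_0)<0$ and exists for all $u$ after the big bang. In that case $J$ is arbitrary.

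For $U,V\in J$, let $w(U,V)$ be the value at $u=U$ of the solution of $dw/du=F(w)/2$ that meets the wall at $u=V$. For $\varkappa>0$ this solution is confined between two roots of $F$, so it exists. For $\varkappa=0$ it equals $w_0((U+V)/2)$. In these coordinates
\[
q=2w_V\,dU\,dV,\qquad w_V<0 .
\]
We put $T=(U+V)/2$ and $X=(U-V)/2$. The wall is $X=0$ and the cavity lies in $X>0$. We claim:

{\it Let $J'$ be a compact interval in the interior of $J$. For small $\delta$, a conformal rescaling $(\tilde g,\tilde\omega)$ of the collar extends analytically to $J'\times J'\times\partial\Omega_\delta$, with the wall at $X=0$ and $\tilde\omega=b$ there. Moreover $\tilde g-\hat g$ and $\tilde\omega-w$ tend to zero with all derivatives as $\delta\to0$.}

\smallskip
\noindent{\bf Complexification and gauge.}
In the first family let $z$ range over $Z=\{z\in\C^3:z\cdot z=1\}$, and put $\mu=\delta$. In the second, fix $y_*\in\partial\Omega$ and use the charts $z\mapsto\delta^{-1}\exp_y(\delta z)$ with $y\in\partial\Omega$ near $y_*$. Here $Z=\C^2$ and $\mu=(\delta,y-y_*)$, in local coordinates for $y$. In both cases the data \eqref{data} are holomorphic near $Z\times\{\mu=0\}$, for $\tau$ in a fixed complex neighbourhood of the interval corresponding to $J$.

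We seek a function $\Theta$ and a map $\phi$ such that $\phi$ is a wave map from $\Theta^2\bar g$ to $\hat g$ and $\mathrm{Scal}(\Theta^2\bar g)=\mathrm{Scal}(\hat g)\circ\phi$. This is a second-order CK system. On $\Sigma$ we prescribe $\Theta=1$ and $\partial_s\Theta=\varkappa$, we let $\phi$ be given by \eqref{wall}, and we let $\partial_s\phi$ be the inward unit normal. Set
\[
\tilde g=\phi_*(\Theta^2\bar g),\qquad\tilde\omega=\phi_*(\Theta\omega).
\]
At $\delta=0$, uniqueness in the theorems of Darmois and CK gives $(\tilde g,\tilde\omega)=(\hat g,w)$ where $b>0$, and hence everywhere.

In this gauge the scalar curvature is a given function, and $\Ric=-\frac12\tilde g^{ij}\hat\nabla_i\hat\nabla_j\tilde g$ up to lower-order terms. Thus \eqref{Bach} becomes
\begin{equation}\label{red}
\tilde g^{ij}\tilde g^{kl}\hat\nabla_i\hat\nabla_j\hat\nabla_k\hat\nabla_l\,\tilde g=\mathcal F(\hat\nabla^{\le3}\tilde g),
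\end{equation}
with coefficients holomorphic in $(U,V,z,\mu)$. By a {\it germ along a set} $C$ we mean a solution of \eqref{red} that is holomorphic near $C\times\{\mu=0\}$ and equals $\hat g$ at $\mu=0$. So far we have a germ along the complexified wall, with $z$ ranging over all of $Z$. A complex covector is {\it characteristic} if it is null for $\hat g$ at $\mu=0$.

\smallskip
\noindent{\bf Local continuation.}
We adapt Zerner's argument for linear equations \cite{Zerner}. {\it Let $\Psi$ be smooth and real, let $\Psi(p)=1$, and let $\partial\Psi(p)$ be non-characteristic. Then a germ along $\{\Psi<1\}$ extends to $p$.}

Choose holomorphic coordinates $\xi=(\xi_1,\xi')$ centred at $p$ with $\Psi=1+\mathrm{Re}\,\xi_1+O(|\xi|^2)$. Equation \eqref{red} can be solved for the fourth derivative in $\xi_1$. For small $r$, the compact disc
\[
\xi_1=-r^{3/2},\qquad|\xi'|\le r
\]
lies in $\{\Psi<1\}$, and the germ provides Cauchy data on it. Dilate the disc to unit size about its centre. The linearization of \eqref{red} at $\mu=0$ then has coefficients bounded independently of $r$.

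Now write $\mu=\epsilon\mu'$ and $\tilde g=\hat g|_{\mu=0}+M\epsilon v$, with $|\mu'|\le1$. Choose $M=M(r)$ so large that, for small $\epsilon$, the Cauchy data of $v$ and the source term of its equation are bounded by $1$. Then choose $\epsilon=\epsilon(r)$ so small that the remaining terms, which are at least quadratic in $(\mu,M\epsilon v)$, are bounded by $1$ on a fixed large polydisc of jets of $v$.

The majorant proof of the CK theorem, with $\mu'$ as additional variables, gives a solution on a ball whose radius $c_0$ is independent of $r$. In the original coordinates the radius is $c_0r>r^{3/2}$, so the ball contains $p$. Its intersection with $\{\Psi<1\}$ is connected for small $r$, so the solution extends the given germ.

\smallskip
\noindent{\bf Global continuation.}
We use a non-characteristic deformation, as Bony and Schapira do for linear equations \cite{BS}. After an affine change of $U$ and $V$, let $J=[-1,1]$. Put
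\[
Q(T)=(\mathrm{Re}\,T)^2+\ell^{-2}(\mathrm{Im}\,T)^2,\quad\varrho=\log(1+|z|^2),
\]
and for $0<\theta<1$ define
\begin{equation}\label{Psi}
\Psi_\theta=\frac{Q(T)}{1-\theta}+\frac{Q(X)}{\theta}+\nu(\theta+\varrho).
\end{equation}
For small $\nu>0$ the set $C_\theta=\{\Psi_\theta\le1\}$ is compact and connected, and it is the closure of $\{\Psi_\theta<1\}$. On it $Q(U),Q(V)\le1$, by the Cauchy--Schwarz inequality. We fix $\ell$ so small that in this range $q$ is holomorphic and non-degenerate and the germ along the wall is defined.

Put $T_\theta=T/(1-\theta)$ and $X_\theta=X/\theta$. The complex bilinear square of $\partial\varrho$ is $\bar z\cdot\bar z/(1+|z|^2)^2$ on $\C^2$ and $(1-|z|^4)/(1+|z|^2)^2$ on the quadric. Its modulus is at most $1$ in both cases. Also, $\partial Q$ is a real-linear isomorphism of $\C$, and $q$ is conformal to $-dT^2+dX^2$. Hence at a point of $C_\theta$ where $\partial\Psi_\theta$ is characteristic or zero,
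\[
|T_\theta-X_\theta|\,|T_\theta+X_\theta|=O(\nu^2),
\]
uniformly in $\theta$. At such a point
\begin{equation}\label{recede}
\partial_\theta\Psi_\theta=Q(T_\theta)-Q(X_\theta)+\nu=\nu+O(\nu^2)>0 .
\end{equation}
Thus the boundary of $C_\theta$ recedes wherever it is characteristic.

As $\theta\to0$, the sets $C_\theta$ approach a compact part of the complexified wall, so we have a germ along $C_\theta$ for small $\theta$. We continue it as $\theta$ increases. A germ along $C_\theta$ is also a germ along the nearby sets of the family. Since $\Psi_\theta$ is convex in $\theta$, each point belongs to $C_\theta$ for an interval of values of $\theta$. The continuation is therefore single-valued.

Suppose it exists for all $\theta<\theta_*<1$, and let $p\in C_{\theta_*}$. If $\Psi_{\theta_*}(p)<1$, or if \eqref{recede} holds at $p$, then $p$ is interior to an earlier $C_\theta$. Otherwise $p$ is a non-characteristic boundary point, and local continuation applies. The extensions agree on $\{\Psi_{\theta_*}<1\}$, so they define a germ along $C_{\theta_*}$. Hence all $\theta<1$ are reached.

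For real $T$ and $X$, the infimum over $\theta$ of the first two terms of \eqref{Psi} is $(|T|+|X|)^2$. For small $\nu$ the sets $C_\theta$ therefore cover $J'\times J'$ times any given compact subset of $Z$. This gives $\tilde g$ for small $\mu$, and it is real at real points by analytic continuation. In the second family, finitely many $y_*$ suffice. The local solutions agree on overlaps, because the gauge does not depend on the chart.

Finally, $\tilde\omega$ is obtained by parallel transport in the $(U,V)$ directions, so it depends analytically on $\mu$. The claim follows.

\vskip 5pt
\noindent
{\bf Empty cavities of arbitrary shape.}
To prove (A) we close up the collar by gluing at conformal infinity, as was done for de Sitter black holes in \cite{Hintz}. We need three known results.

(i) \cite{Friedrich} A vacuum metric with $\Lambda>0$ and smooth conformal infinity $\mathscr I$ induces on $\mathscr I$ a Riemannian metric $g_{\mathscr I}$ and a trace-free, divergence-free symmetric tensor $D$, the electric part of $\omega^{-1}W$. Every such smooth pair arises from a vacuum metric near $\mathscr I$. Two metrics whose data agree on an open set are isometric near that set.

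(ii) \cite{Delay} Consider a relatively compact, connected, smooth domain of a Riemannian $3$-manifold, with no conformal Killing field on it. Every smooth one-form compactly supported in the domain is the divergence of a smooth trace-free symmetric tensor supported in its closure.

(iii) \cite{BCS} There are smooth metrics on a $3$-ball with no conformal Killing field.

Take $\varkappa=0$ and $\delta=1/\lambda$. Let $u_0$ and $u_\infty$ correspond to $t_0$ and $t=\infty$, and put $L=u_\infty-u_0$. Choose $\varepsilon\in(0,1/4)$ so small that $J=[u_0-5\varepsilon L,\,u_\infty+2L]$ begins after the big bang. For large $\lambda$, the function $\tilde\omega$ is close to $w_0(T)$ and has timelike gradient. The widened collar then contains the piece
\[
\mathscr I_0=\{\tilde\omega=0,\ 0\le X\le(1+4\varepsilon)L\}
\]
of conformal infinity. It also contains the wedge
\[
\mathcal W=\Big\{X\ge0,\ T\ge u_0+\frac{X}{1+\varepsilon},\ \tilde\omega>0\Big\}.
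\]
The past face of $\mathcal W$ is spacelike, and $X<(1+2\varepsilon)L$ on $\mathcal W$.

Identify $\mathscr I_0$ with a boundary collar of $\overline\Omega$. Extend $g_{\mathscr I}$ smoothly to $\overline\Omega$, so that it is as in (iii) on a ball outside this collar. Multiply $D$ by a cutoff that is supported in the collar and equals $1$ near the set $X\le(1+3\varepsilon)L$. The divergence of the resulting tensor is compactly supported in the complement of that set. This complement is connected and has no conformal Killing field, so (ii) removes the divergence.

By (i) we obtain a vacuum metric near the whole of $\mathscr I\cong\overline\Omega$. It agrees with the collar near the part of $\mathscr I$ where $X<(1+3\varepsilon)L$. Extend $\tilde\omega$ from $X\le(1+2\varepsilon)L$ to a defining function of $\mathscr I$. For small $\varepsilon'$ its gradient is timelike on the layer $\{0<\tilde\omega\le\varepsilon'\}$. We take the union of this layer and $\mathcal W$ as the interior, and attach the FLRW region $t\ge t_0$ along the wall.

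The past boundary $S$ consists of the exterior slice $\{t=t_0\}$, the past face of $\mathcal W$ up to $\tilde\omega=\varepsilon'$, and the remaining inner part of $\{\tilde\omega=\varepsilon'\}$. It is spacelike and homeomorphic to $\R^3$. The function $\tilde\omega$, continued by $b$ outside, increases along past-directed causal curves. In the conformal metric the interior has compact closure and the exterior lies in a slab of Minkowski space. These curves therefore have bounded length in an auxiliary complete Riemannian metric, and the inextendible ones end on $S$. So $S$ is a Cauchy surface.

For $\lambda=1$ we fill in the conformal infinity of the thin collar in the same way and keep only the layer. Then $t_0$ is determined by $b=\varepsilon'$. This proves (A).

\vskip 5pt
\noindent
{\bf Deformed cavities around a black hole.}
To prove (B), take $\varkappa=1/R$. The condition $RaH<1$ says that $F(b)>0$ at $t_0$, so the wall starts in the static region. Let $u_0,u_1$ correspond to $t_0,t_1$. Both are finite, and an interval $J$ slightly larger than $[u_0,u_1]$ is admissible. For small $\varepsilon>0$ and then small $\delta$, the widened collar contains the closure of the triangular region
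\[
\mathcal R=\Big\{X\ge0,\ u_0+\frac X{1+\varepsilon}\le T<u_1-\frac X{1+\varepsilon}\Big\},
\]
and its two slanted faces are spacelike.

We check that $\tilde\omega>0$ on $\mathcal R$. For $\varepsilon=0$, the inequality $w_V<0$ shows that $w>0$ on the closure of $\mathcal R$, except at the top corner when $t_1=\infty$. At that corner $\tilde\omega=0$, and its gradient is close to the timelike gradient of $w$. Hence $\tilde\omega$ is positive on a fixed wedge slightly wider than the past light cone in the $(T,X)$ plane. Away from the corner, positivity persists by continuity.

Thus $\tilde\omega^{-2}\tilde g$ is a vacuum metric on $\mathcal R$, and we attach the FLRW exterior to it. The function $T$, continued by $u(\tau)$ outside, is a time function. A past-directed causal curve cannot leave through the future face of $\mathcal R$. It therefore reaches either the past face or the exterior slice $\{t=t_0\}$.

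It remains to prolong the initial data through the horizon. We use the localized deformation theorem of Corvino and Schoen \cite{CS}, with estimates uniform in the data \cite{CH}. Fix a smooth solution of the constraints on a compact connected manifold with boundary, and a bump function $\chi$ supported in its interior. Let $\mathcal K$ be the kernel of the adjoint of the linearized constraint map. Suppose that nearby smooth data violate the constraints by a small error, supported in a fixed compact subset of the interior. Then there is a small smooth correction, vanishing to infinite order at the boundary, after which the error lies in $\chi\mathcal K$.

For $\delta=0$, the past face of $\mathcal R$ is a spherically symmetric spacelike hypersurface in the static region. Prolong it, in Kruskal coordinates, across the future event horizon and slightly beyond a trapped sphere $S_*$. Just past the inner edge of $\mathcal R$, where the widened collar is still defined, interpolate between the perturbed and the unperturbed data. The resulting error tends to zero with $\delta$.

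Apply the deformation theorem on a shell that is disjoint from $\mathcal R$ and contains both the interpolation zone and $S_*$. Choose $\chi$ supported beyond $S_*$, and then discard everything beyond $S_*$. The remaining data satisfy the vacuum constraints exactly, and $S_*$ is still trapped for small $\delta$. A local vacuum development of these data agrees with $\mathcal R$ on their overlap, by uniqueness for the Cauchy problem. This proves (B).

\vskip 5pt
\noindent
{\bf Vanishing cosmological constant.}
To prove (C), put $\zeta=1/\tau$. By \eqref{Fr}, $mb=4\zeta^2$. Since $\partial_\tau=-\zeta^2\partial_\zeta$, the problem \eqref{data}, \eqref{CK} for the components of $\gamma$ in the original coordinates is analytic at $\zeta=0$. It has an analytic solution for $|\zeta|,|s|<c$, so the collar has a fixed comoving width for all large $\tau$. Modulo $\zeta^2$ the time derivatives vanish and the data are flat. Hence $\gamma-\gamma_0$ and $P$ are $O(\zeta^2)$.

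From \eqref{conf} we get
\[
\partial_s(\omega_{ss}+P_{ss}\omega)=-P_s{}^{j}\partial_j\omega .
\]
This is a CK equation for $\omega/b$ with coefficients analytic at $\zeta=0$. By \eqref{E} its data are $(1,0,-2\zeta^2)$, so $\omega/b=1+O(\zeta^2)$. The vacuum metric therefore has the form
\begin{equation}\label{exp}
g=a^2\big[\eta+\zeta^2k(x)+\zeta^3e(\zeta,x)\big],
\end{equation}
where $k$ and $e$ are analytic and $O(s^2)$.

For any metric of the form \eqref{exp} with smooth $k$ and $e$, the conformal transformation law gives the Einstein tensor
\begin{equation}\label{G}
G(g)=\zeta^2\big(12\,d\tau^2+G'[k]\big)+O(\zeta^3),
\end{equation}
where $G'$ is the linearization at $\eta$. For the Newtonian perturbation $k_\Phi=-2\Phi(x)(d\tau^2+dx^2)$ one has $G'[k_\Phi]=2\Delta\Phi\,d\tau^2$. Let $\Phi$ be the analytic solution of
\[
\Delta\Phi=-6,\qquad\Phi=\partial_s\Phi=0\ \text{ on }\partial\Omega .
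\]
Up to normalization, this is the modified Schwarz potential of $\partial\Omega$ \cite{Shapiro}. Since $g$ is vacuum, \eqref{G} gives $G'[k-k_\Phi]=0$.

Solving linear ordinary differential equations in $s$, we find a time-independent analytic vector field $\xi=O(s^3)$ such that $k-k_\Phi-\mathcal L_\xi\eta$ has no $ds$ components. This difference solves the linearization of \eqref{Gauss} with zero Cauchy data. Hence, after decreasing $c$,
\[
k=k_\Phi+\mathcal L_\xi\eta .
\]

We now build the body. Write $\Phi=-3s^2\psi$, where $\psi=1+O(s)$. Choose a compactly supported $f\in C^1[0,\infty)$ that equals $r^2$ for $r\le1$ and is smooth with $f''\le1$ on $[1,\infty)$. For small $d>0$, let $B$ be the set of points of $\Omega$ at distance greater than $d$ from $\partial\Omega$. On $B$ put
\[
\tilde\Phi=-3d^2f(s/d)\,\psi,
\]
extended by zero beyond the collar. Then
\[
\Delta\tilde\Phi=-3f''(s/d)+O(d)\ge-4 .
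\]

In $B$ we define $g$ by \eqref{exp}, with $\Phi$ replaced by $\tilde\Phi$, and with $\xi$ and $e$ multiplied by a cutoff that is supported in the collar and equals $1$ near $\overline\Omega\setminus B$. The metric is $C^1$ across $\partial B$ and smooth on each side. Since $G'$ annihilates Lie derivatives of $\eta$, formula \eqref{G} gives in $B$
\[
G(g)=2\zeta^2(\Delta\tilde\Phi+6)\,d\tau^2+O(\zeta^3).
\]
This is a positive density, with stresses and fluxes smaller by a factor $O(\zeta)=O(t^{-1/3})$. Both energy conditions hold for large $t$, which proves (C).

\smallskip
\noindent{\bf Remark.}
For $\Lambda=0$ the dilations of $(\tau,x)$ are homotheties of $g_F$. The time $t_0$ in (C) can therefore be prescribed, provided $\Omega$ is scaled down sufficiently.

\vskip 5pt
\noindent
{\bf Conclusions.}
An exactly homogeneous exterior does not force a vacuum cavity to be round. In a flat dust universe with $\Lambda>0$, it places no restriction at all on an analytic shape, apart from its size. The Einstein--Straus solution itself has exact deformations in every polynomial direction, with the dust left untouched. Since the exterior never changes, disjoint cavities can be combined into Swiss cheese models with non-spherical holes. The rigidity found in \cite{Mars,NV} is thus a consequence of stationarity.

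The construction has limits. In (A) the cavity is large compared with the Hubble radius. In (B) the admissible size of $\delta$ is not quantified, and for $\Lambda=0$ it depends on $t_1$. In (C) the vacuum layer is thin and no equation of state is imposed on the body. We do not know whether, for $\Lambda=0$, a non-spherical cavity containing only vacuum can last forever.

\end{document}
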